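\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of zero-freeness on recursive graphs]{A short proof of zero-freeness for the independence polynomial on recursive sequences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sequences of graphs in which each graph is glued from copies of its predecessor along a fixed number of marked vertices. Hlushchanka and Peters showed that if the degrees stay bounded and the distances between the marked vertices tend to infinity, then some complex neighborhood of $[0,\infty)$ contains no zero of any of the independence polynomials. We give a short, elementary and self-contained proof of their theorem, valid for every starting graph.

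The proof is an induction on induced subgraphs and involves no renormalization map. Its only geometric input is that every vertex is enclosed by many nested cuts of bounded size. The conclusion therefore extends to all induced subgraphs, and to families of graphs with no recursive structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

The partition function of the hard-core model on a finite graph $G$ is the \emph{independence polynomial}
\[
Z_G(\lambda)=\sum_I\lambda^{\#I},
\]
where $I$ runs over the \emph{independent sets} of $G$, the sets of vertices that span no edge. A basic question about a sequence of graphs is whether the zeros of these polynomials can approach the non-negative real axis.

Hlushchanka and Peters \cite{HP26} studied this question for sequences $G_{n+1}=\RR(G_n)$. Here each graph has $k\ge1$ marked vertices, and the \emph{recursion operator} $\RR$ glues $m\ge2$ copies of a graph along marked vertices in a prescribed pattern (Definition~\ref{def:recursion}). The graphs approximating the Sierpi\'nski gasket are the standard example. The purpose of this paper is to give a simpler proof of their main theorem.

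\begin{theorem}[{\cite[Theorem~1.1]{HP26}}]\label{thm:main}
Let $G_n=\RR^n(G_0)$, where $G_0$ is any graph with $k$ marked vertices and $\RR$ is a recursion operator. Assume that
\begin{enumerate}[label={\normalfont(\roman*)}]
\item there is a common bound for the vertex degrees of all the graphs $G_n$;
\item the least distance $d_n$ between two distinct marked vertices of $G_n$ tends to infinity.
\end{enumerate}
Then there is an open set $\Omega\subset\C$ containing $\R_{\ge0}$ on which none of the polynomials $Z_{G_n}$ has a zero.
\end{theorem}

The graphs may be disconnected. We set $d_n=\infty$ if no two marked vertices are joined by a path, and in particular if $k=1$.

\subsection{Combinatorial setting and results}

The proof in \cite{HP26} studies a rational self-map of $\mathbb P^{2^k-1}$ induced by $\RR$. It finds an invariant variety, shows that an iterate retracts this variety to a manifold of fixed points, and proves that this manifold is transversally superattracting. A theorem on decay of correlation then shows that the relevant orbits approach the manifold when $\lambda>0$. The parameter $\lambda=0$ is covered by Shearer's theorem \cite{She85}, and disconnected starting graphs by a separate reduction.

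We bypass these steps, and retain only the following property of the graphs $G_n$, which is verified in Lemma~\ref{lem:ramified}.

\begin{definition}[Uniformly finite ramification]\label{def:ramified}
A family of finite graphs is \emph{uniformly finitely ramified} if there are $M\in\N$ and $f\colon\N\to\N$ with the following property. In every graph of the family, each connected set $A$ of at most $a$ vertices is contained in a connected set $B$ of at most $f(a)$ vertices such that at most $M$ edges leave $B$.
\end{definition}

\begin{theorem}\label{thm:general}
For every uniformly finitely ramified family there is an open set $\Omega\subset\C$ containing $\R_{\ge0}$, and depending only on $M$ and $f$, such that $Z_H$ has no zero in $\Omega$ whenever $H$ is an induced subgraph of a member of the family.
\end{theorem}

The idea is as follows. Fix $\lambda_0\ge0$ and a nearby $\lambda\in\C$, and consider the quotient $h=Z(\lambda)/Z(\lambda_0)$ as a function of the induced subgraph. We show by induction that deleting a vertex $v$ changes $h$ by a relative amount of at most $\delta$. Surround $v$ by nested cuts with at most $M$ edges each. By the induction hypothesis, deletions along the outermost cut change $h$ by a relative amount of order $M\delta$. Passing inward across a cut replaces the values of $h$ by weighted averages, up to a small error, and this shrinks their spread by a fixed factor. Since $M$ is the same at every scale, a fixed number of cuts wins back the lost factor $M$.

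\subsection{Motivation from statistical physics}

Yang and Lee \cite{YL52} observed that the limit of $\log Z_{G_n}(\lambda)/\#V(G_n)$ is analytic at every positive parameter where the zeros do not accumulate. Theorem~\ref{thm:main} thus rules out phase transitions for the hard-core model on $(G_n)_{n\ge0}$; see \cite[Corollary~1.2]{HP26} for this deduction.

\subsection{Related results}

No result from the literature is used in our proofs, but several ideas are borrowed.

\subsubsection{Independence polynomial for bounded-degree graphs}
Excluding zeros by controlling the effect of one vertex deletion, inductively over induced subgraphs, is the classical method near $\lambda=0$; see \cite{She85,SS05}. Zero-free neighborhoods of all of $\R_{\ge0}$ are known for bounded-degree graphs that exclude an induced claw \cite{CS07} or a fixed induced subdivided claw \cite{JP25}. As explained in \cite{HP26}, these results do not cover Theorem~\ref{thm:main}.

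\subsubsection{Decay of correlation and zeros}
The principle that a mixing condition in boxes of bounded size excludes zeros in all volumes is due to Dobrushin and Shlosman \cite{DS87}, who worked on lattices. Our argument is an instance of it. For the hard-core model on general graphs, Peters, Regts and Reppekus \cite{PRR26} derive zero-freeness from mixing on trees of self-avoiding walks.

Closest in technique is the work of Shao and Shi \cite{SS26}, who derive zero-freeness from coupling independence for Potts and Holant models. They also write the quotient of a complex and a real partition function as an average over a separator, control the exterior by induction, and treat the bounded interior as an error term. We claim no novelty for this scheme. In our situation it needs no mixing or coupling theorem as input, because the averaging identity is itself a contraction.

\subsubsection{Finite order of ramification}
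Two further ideas come from \cite[Lemma~2.4 and Section~5]{HP26}: the recursion provides nested separators of bounded size, and such a separator is unoccupied with probability bounded from below. The contraction that results is Doeblin's classical argument for Markov chains. In \cite{HP26} these ideas are applied around the marked vertices and at real parameters. We apply them around \emph{every} vertex and directly to the complex quotient $h$, and this is what makes the dynamics unnecessary.

Definition~\ref{def:ramified} is a uniform variant of \cite[Definition~1.6]{HP26}. In \cite[Section~1.4.3]{HP26} it is shown that finite order of ramification alone does not prevent phase transitions, and it is asked which additional conditions give a zero-free neighborhood. Theorem~\ref{thm:general} provides a sufficient condition that involves no self-similarity.

\subsection{Open questions}

We do not reprove the other results of \cite{HP26}, which describe the dynamics of the renormalization map and, for special starting graphs, show that the zeros are bounded and avoid a cone. The zero-free discs constructed below shrink rapidly as $\lambda_0\to\infty$, so our argument does not decide the following.

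\begin{question}
In the setting of Theorem~\ref{thm:main}, is there a zero-free cone around $\R_{\ge0}$ for every starting graph?
\end{question}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:recursion} shows that the sequences in Theorem~\ref{thm:main} are uniformly finitely ramified. Section~\ref{sec:contraction} contains the estimate for a single cut, and Section~\ref{sec:zeros} completes the proofs of both theorems.

\section{Notation, conventions, and preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and use the convention $0^0=1$. The convex hull and the diameter of a subset of $\C$ are denoted by $\conv$ and $\diam$.

As in \cite{HP26}, graphs are finite and loopless, and parallel edges are allowed and count toward degrees. Let $G$ be a graph and $B\subset V(G)$. We call $B$ \emph{connected} if it is non-empty and induces a connected subgraph. We write $N(B)$ for the set of vertices with a neighbor in $B$, and put $\partial B=N(B)\setminus B$. An edge \emph{leaves} $B$ if exactly one of its endpoints lies in $B$. If at most $M$ edges leave $B$, then $\#\partial B\le M$.

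For $X\subset V(G)$, let $Z_X$ be the independence polynomial of the subgraph induced by $X$, so that $Z_\emptyset=1$. Sorting the independent subsets of $X$ by their intersection with $B$ gives
\begin{equation}\label{eq:split}
Z_X(\lambda)=\sum_{\substack{I\subset X\cap B\\ I\text{ independent}}}\lambda^{\#I}\,Z_{(X\setminus B)\setminus N(I)}(\lambda).
\end{equation}
For $\lambda_0\ge0$ and $D\subset V(G)$ we also have
\begin{equation}\label{eq:compare}
1\le Z_{X\setminus D}(\lambda_0)\le Z_X(\lambda_0)\le(1+\lambda_0)^{\#D}\,Z_{X\setminus D}(\lambda_0).
\end{equation}
The last inequality holds because an independent subset of $X$ is the union of a subset of $D$ and an independent subset of $X\setminus D$.

\section{Graph recursion operator}\label{sec:recursion}

The following is \cite[Definition~3.1]{HP26}, phrased in terms of partitions.

\begin{definition}[Graph recursion]\label{def:recursion}
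Let $k\ge1$ and $m\ge2$. A \emph{recursion operator} $\RR$ is specified by partitions $\pi_1,\dots,\pi_k$ of $\{1,\dots,m\}$ and an injective map $\Phi$ from $\{1,\dots,k\}$ to the set of pairs $(j,e)$ with $e\in\pi_j$.

Let $G$ be a graph with $k$ distinct marked vertices, labeled $1,\dots,k$. To form $\RR(G)$, take disjoint copies $G(1),\dots,G(m)$ of $G$. For each pair $(j,e)$, merge the vertices labeled $j$ in the copies $G(i)$, $i\in e$, into one vertex, keeping all edges. The marked vertices of $\RR(G)$ are those arising from the pairs $\Phi(1),\dots,\Phi(k)$, labeled in this order.
\end{definition}

\begin{lemma}\label{lem:ramified}
Every sequence $(G_n)_{n\ge0}$ as in Theorem~\ref{thm:main} is uniformly finitely ramified.
\end{lemma}

\begin{proof}
Let $\Delta\in\N$ bound the degrees, and put $M=k\Delta^2$. Given $a\in\N$, choose $s$ with $d_s\ge a$, and put
\[
f(a)=1+\Delta\max_{n\le s}\#V(G_n).
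\]
Let $A\subset V(G_n)$ be connected with $\#A\le a$. If $n<s$, the component containing $A$ serves as $B$. So let $n\ge s$.

Unwinding the last $n-s$ steps of the recursion exhibits $G_n$ as an edge-disjoint union of copies of $G_s$. We call these copies \emph{cells} and their marked vertices \emph{junctions}. A step of the recursion never merges two vertices of the same copy, and it merges or marks only vertices that were already marked. Hence a vertex that lies in several cells is a marked vertex of each of them. It follows that each cell contains exactly $k$ junctions, and that
\begin{equation}\label{eq:path}
\text{a path with no junction in its interior lies in a single cell.}
\end{equation}

The set $A$ contains at most one junction. Otherwise, take a shortest path within $A$ between distinct junctions. By \eqref{eq:path} it joins two marked vertices of a cell inside that cell, and its length is at most $a-1<d_s$, a contradiction.

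We can therefore choose $x\in A$ so that $A\setminus\{x\}$ contains no junction. Delete from $G_n$ all junctions other than $x$, and let $B$ be the vertex set of the component of $x$ in what remains. Then $A\subset B$, and $\partial B$ consists of junctions. Every vertex $y\ne x$ of $B\cup\partial B$ is joined to $x$ by a path with interior in $B\setminus\{x\}$. By \eqref{eq:path}, $y$ lies in a cell containing an edge at $x$, and there are at most $\Delta$ such cells. Thus $\#B\le f(a)$ and $\#\partial B\le k\Delta$, so at most $k\Delta^2$ edges leave $B$.
\end{proof}

\section{Contraction across a cut}\label{sec:contraction}

Fix a graph $G$ and parameters $\lambda_0\ge0$ and $\lambda\in\C$. For $X\subset V(G)$ put
\[
h(X)=\frac{Z_X(\lambda)}{Z_X(\lambda_0)}.
\]

\begin{lemma}\label{lem:contraction}
Let $B$ be a set of at most $K$ vertices such that at most $M$ edges leave $B$. Put $c=(1+\lambda_0)^{-M}$, and suppose that $\eta>0$ satisfies
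\begin{equation}\label{eq:close}
|\lambda^j-\lambda_0^j|\le2^{-K}\eta\qquad\text{for }j=0,\dots,K.
\end{equation}
Let $W\subset V(G)\setminus B$ and $C=\conv\{h(W\setminus S):S\subset\partial B\}$. Then for every $X\subset V(G)$ with $X\setminus B=W$, the number $h(X)$ lies within distance $\eta\max_{z\in C}|z|$ of the set
\[
c\,h(W)+(1-c)\,C.
\]
\end{lemma}

\begin{proof}
Dividing \eqref{eq:split} by $Z_X(\lambda_0)$ gives
\[
h(X)=\sum_I\lambda^{\#I}\,w_I\,h(W\setminus N(I)),
\qquad
w_I=\frac{Z_{W\setminus N(I)}(\lambda_0)}{Z_X(\lambda_0)}\in(0,1],
\]
where $I$ runs over the independent subsets of $X\cap B$. There are at most $2^K$ terms, and each value $h(W\setminus N(I))$ lies in $C$ because $W\cap N(I)\subset\partial B$. By \eqref{eq:close}, replacing the factors $\lambda^{\#I}$ by $\lambda_0^{\#I}$ changes the sum by at most $\eta\max_{z\in C}|z|$.

The new sum is a convex combination of points of $C$, since the weights $\lambda_0^{\#I}w_I$ add up to $1$ by \eqref{eq:split}. Let $D$ be the set of vertices of $B$ with a neighbor outside $B$, so that $\#D\le M$. The terms with $I\cap D=\emptyset$ have $W\setminus N(I)=W$. By \eqref{eq:split} applied to $X\setminus D$, their total weight is $Z_{X\setminus D}(\lambda_0)/Z_X(\lambda_0)$, which is at least $c$ by \eqref{eq:compare}. Hence the new sum lies in $c\,h(W)+(1-c)C$.
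\end{proof}

\section{Absence of zeros}\label{sec:zeros}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\lambda_0\ge0$. It suffices to find an open zero-free disc around $\lambda_0$ that depends only on $\lambda_0$, $M$ and $f$; the union of these discs is $\Omega$. Put $c=(1+\lambda_0)^{-M}$, and choose $\delta\in(0,\frac12]$, then $T\in\N$, and then $\eta>0$ so that
\[
(1+\delta)^M=\tfrac32,\qquad(1-c)^T\le\tfrac{\delta}{8},\qquad4T\eta=\tfrac{\delta}{8}.
\]

Let $G$ be a graph in the family and $v$ a vertex of $G$. Apply Definition~\ref{def:ramified} to $\{v\}$ to obtain $B_1$, then to the connected set $B_1\cup\partial B_1$ to obtain $B_2$, and so on. This gives sets $B_1,\dots,B_T$, not necessarily distinct, with at most $M$ edges leaving each, such that
\begin{equation}\label{eq:nested}
v\in B_1,\qquad B_{t-1}\cup\partial B_{t-1}\subset B_t\quad(2\le t\le T).
\end{equation}
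They all have at most $K=K_T$ vertices, where $K_1=f(1)$ and $K_t=f(K_{t-1}+M)$. Since $K$ does not depend on $G$ or $v$, condition \eqref{eq:close} holds on a disc around $\lambda_0$ that depends only on $\lambda_0$, $M$ and $f$. Fix $\lambda$ in this disc. The theorem follows from the next claim.

\begin{claim}
Every $U\subset V(G)$ satisfies $h(U)\ne0$ and
\[
\left|\frac{h(U\setminus\{v\})}{h(U)}-1\right|\le\delta\qquad\text{for all }v\in U.
\]
\end{claim}

We use induction on $\#U$, starting from $h(\emptyset)=1$. Let $v\in U$, take $B_1,\dots,B_T$ as above, and put $W_t=U\setminus B_t$. Since $v\notin W_T$, the claim holds for all subsets of $W_T$. In particular we may normalize $h$ by setting $g=h/h(W_T)$. Define
\begin{align*}
C_0&=\conv\{g(U),\,g(U\setminus\{v\})\},\\
C_t&=\conv\{g(W_t\setminus S):S\subset\partial B_t\}\qquad(1\le t\le T).
\end{align*}
We show, successively for $t=T,T-1,\dots,0$, that
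\begin{equation}\label{eq:bounds}
\max_{z\in C_t}|z-1|\le\tfrac12+2(T-t)\eta,
\qquad
\diam C_t\le(1-c)^{T-t}+4(T-t)\eta.
\end{equation}
Note that the first bound is always less than $\frac34$.

Let $S\subset\partial B_T$. Deleting the vertices of $S\cap W_T$ one at a time writes $g(W_T\setminus S)$ as a product of at most $M$ quotients, each within $\delta$ of $1$ by the induction hypothesis. Hence $|g(W_T\setminus S)-1|\le(1+\delta)^M-1=\frac12$, which gives \eqref{eq:bounds} for $t=T$.

Now suppose that \eqref{eq:bounds} holds for some $t\ge1$, so that $|z|\le2$ on $C_t$. By \eqref{eq:nested}, each vertex set $X$ occurring in the definition of $C_{t-1}$ is obtained from $U$ by deleting only vertices of $B_t$. Thus $X\setminus B_t=W_t$. Apply Lemma~\ref{lem:contraction} to $B_t$ and $W_t$, and divide by $h(W_T)$. We find that all these values $g(X)$, and hence all points of $C_{t-1}$, lie within distance $2\eta$ of the convex set
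\[
c\,g(W_t)+(1-c)\,C_t.
\]
This set is contained in $C_t$, because $g(W_t)\in C_t$, and its diameter is $(1-c)\diam C_t$. So \eqref{eq:bounds} holds for $t-1$.

Finally, \eqref{eq:bounds} for $t=0$ gives
\[
|g(U)|\ge\tfrac14
\qquad\text{and}\qquad
|g(U\setminus\{v\})-g(U)|\le(1-c)^T+4T\eta\le\tfrac\delta4.
\]
The first inequality shows that $h(U)\neq0$, and dividing the second by $|g(U)|$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ramified}, Theorem~\ref{thm:general} applies to the family $(G_n)_{n\ge0}$.
\end{proof}

\end{document}
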